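\documentclass[10pt]{amsart}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\p}{Painlev\'{e}}
\newcommand{\PIV}{$\mathrm{P}_{\mathrm{IV}}$}

\begin{document}

\title[Alternating signs and cyclic Maya diagrams]{Alternating signs, cyclic Maya diagrams and the classification of rational solutions of $A_{2n}$-Painlev\'e systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the rational solutions of the $A_{2n}$-\p\ system are exactly those built from Hermite Wronskians along a cycle of Maya diagrams, and we classify these cycles. The construction is due to Clarkson, G\'omez-Ullate, Grandati and Milson. Its completeness was later deduced from Oblomkov's classification of monodromy-free potentials, which the present proof does not need. We show that a rational dressing chain is determined by its parameters and one sign for each step. A contour integral shows that the signs of the steps with a given eigenvalue alternate, and a count then identifies them with the signs of a Maya cycle.
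\end{abstract}

\maketitle

\section{Introduction}

For special values of its parameters, the fourth \p\ equation \PIV\ has rational solutions. These values were determined by Murata \cite{Mu}, and the solutions were expressed through special polynomials by Okamoto \cite{Ok} and by Noumi and Yamada \cite{NY99}. The symmetric form of \PIV\ is the case $n=1$ of the $A_{2n}$-\p, or Noumi--Yamada, system \cite{NY98,VS}
\begin{equation}\label{eq:NY}
f_i'+f_i\sum_{j=1}^{n}\left(f_{i+2j-1}-f_{i+2j}\right)=\alpha_i,\qquad i\in\Z/(2n+1)\Z,
\end{equation}
which we always take with the normalization
\begin{equation}\label{eq:norm}
f_0+\dots+f_{2n}=z,\qquad \alpha_0+\dots+\alpha_{2n}=1.
\end{equation}
Families of rational solutions for $n\geq 2$ were found by Tsuda \cite{Ts} and by Filipuk and Clarkson \cite{FC}. Matsuda \cite{Ma} classified the rational solutions for $n=2$ up to B\"acklund transformations, by a case analysis.

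Clarkson, G\'omez-Ullate, Grandati and Milson \cite{CGGM} attached a rational solution to every cycle of Maya diagrams. Their classification has a combinatorial part, which describes the cyclic Maya diagrams of any period \cite[Theorem 4.8]{CGGM}, and an analytic part, which lists the rational solutions for $n=2$ by signature \cite[Theorem 5.1]{CGGM}. That the construction misses no rational solution was left there as a conjecture. It was proved for all $n$ by G\'omez-Ullate, Grandati and Milson \cite{GGM}, following work of Veselov \cite{Ve}. Theirs is the only proof for general $n$ that we know of, and it has four stages:
\begin{enumerate}[(i)]
\item the Laurent expansions of a solution are analysed at each pole, to an order that grows with the residue;
\item the criterion of Duistermaat and Gr\"unbaum \cite{DG} shows that the associated Schr\"odinger operators have trivial monodromy;
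\item Oblomkov's theorem \cite{Ob} expresses their potentials through Hermite Wronskians;
\item all quasi-rational eigenfunctions of these potentials are determined, so that each Darboux transformation is recognized as a flip of a Maya diagram.
\end{enumerate}

Our aim is to prove both parts of the classification, including completeness for all $n$, without these stages. At a pole we look only at leading coefficients, and we classify neither potentials nor eigenfunctions. Instead we read off from a solution a sequence of integers $\mu_i$ and a sequence of signs $\sigma_i$, and make three observations. First, these data determine the solution. Second, the signs attached to equal values of $\mu_i$ alternate. Third, the sum of the signs over a period is the least that alternation permits, and this forces the data to be those of a Maya cycle. Besides basic facts on linear differential equations and Hermite polynomials, the only result we quote in the proof is Jacobi's identity for Wronskians.

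Several ingredients have precedents. The combinatorial part already has short proofs, and ours condenses the count along residue classes in \cite[Theorem 1]{GGLM}; the saving is in the analytic part. The labels we use for solutions are a version of the oddly coloured sequences of \cite{GGM}. The statement of Proposition~\ref{prop:poles} is due to Veselov \cite{Ve}. Uniqueness of the expansion at infinity was proved case by case for $n=2$ in \cite{Ma}, where the integrality of residues is also used to restrict the parameters. The transfer of monodromy by Darboux transformations is standard \cite{DG}, and the vanishing of residues of products of eigenfunctions appears in \cite{HHV,KM}. What we believe to be new is the argument by alternation and counting in Propositions~\ref{prop:types} and~\ref{prop:complete}, which takes the place of Oblomkov's theorem.

Section~\ref{sec:dressing} passes from \eqref{eq:NY} to dressing chains and proves the uniqueness statement. Section~\ref{sec:Maya} constructs a chain from a Maya cycle, and Section~\ref{sec:cycles} classifies the cycles. Completeness is proved in Section~\ref{sec:A2n}, which leads to the main result, Theorem~\ref{thm:main}. In Section~\ref{sec:A4} we specialize to the $A_4$ system, and correct one normalization in the statement given in \cite{CGGM}.

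\section{Darboux dressing chains}\label{sec:dressing}

We work with the dressing chains of Veselov and Shabat \cite{VS} and Adler \cite{Ad}, in a scaling adapted to the harmonic oscillator. Throughout, $p$ and $k$ are positive integers. The \emph{degree} of a non-zero rational function is the degree of its numerator minus that of its denominator.

\begin{definition}
A \emph{$(p,k)$-chain} consists of rational functions $w_i(z)$ and constants $a_i$, both $p$-periodic in $i\in\Z$, such that
\begin{gather}
(w_i+w_{i+1})'+w_{i+1}^2-w_i^2=a_i,\label{eq:chain}\\
w_0+\dots+w_{p-1}=-kz,\qquad w_i=\sigma_iz+O(1)\ \text{ as } z\to\infty,\label{eq:growth}
\end{gather}
with $\sigma_i=\pm1$. We call the $\sigma_i$ the \emph{signs} of the chain.
\end{definition}

Summing over a period gives
\begin{equation}\label{eq:sums}
\sigma_0+\dots+\sigma_{p-1}=-k,\qquad a_0+\dots+a_{p-1}=-2k.
\end{equation}

\begin{prop}\label{prop:wtof}
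Let $p=2n+1$. The formulas
\begin{equation}\label{eq:wtof}
f_i(z)=c\,(w_i+w_{i+1})(cz),\qquad \alpha_i=c^2a_i,\qquad c=\mathrm{i}/\sqrt{2k},
\end{equation}
define a bijection from the set of all $(p,k)$-chains, $k\geq1$, onto the set of rational solutions $(f_0,\dots,f_{2n}\,|\,\alpha_0,\dots,\alpha_{2n})$ of \eqref{eq:NY}--\eqref{eq:norm}.
\end{prop}

\begin{proof}
Since $p$ is odd, the substitution $f_i=v_i+v_{i+1}$ is invertible on $p$-periodic sequences. The sum in \eqref{eq:NY} telescopes to $v_{i+1}-v_i$. Hence \eqref{eq:NY}--\eqref{eq:norm} say that the $v_i$ satisfy \eqref{eq:chain} with constants $\alpha_i$, and that $v_0+\dots+v_{p-1}=z/2$.

Let $d\geq 1$ be the largest degree of the $v_i$, and write $v_i=b_iz^d+O(z^{d-1})$. The terms of degree $2d$ in \eqref{eq:chain} give $b_{i+1}^2=b_i^2$, so $b_i=\pm b$ with $b\ne0$. An odd number of such terms cannot add up to zero. Therefore $d=1$ and $b_0+\dots+b_{p-1}=1/2$, so that $b_i=-\sigma_i/(2k)$ for a unique positive integer $k$ and unique signs $\sigma_i$. The invertible scaling $v_i(z)=c\,w_i(cz)$, $\alpha_i=c^2a_i$ preserves \eqref{eq:chain} and turns these conditions into \eqref{eq:growth}.
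\end{proof}

\begin{prop}\label{prop:unique}
A $(p,k)$-chain is determined by its constants $a_i$ and its signs $\sigma_i$. In particular, every $w_i$ is an odd function.
\end{prop}

\begin{proof}
Let $w_i$ and $\tilde w_i$ be two chains with the same constants and signs. The differences $u_i=w_i-\tilde w_i$ satisfy
\[
(u_i+u_{i+1})'+(w_{i+1}+\tilde w_{i+1})u_{i+1}-(w_i+\tilde w_i)u_i=0,\qquad u_0+\dots+u_{p-1}=0.
\]
Suppose that they are not all zero. Let $d\in\Z$ be their largest degree and write $u_i=b_iz^d+O(z^{d-1})$. The terms of degree $d+1$ give $\sigma_{i+1}b_{i+1}=\sigma_ib_i$, so $b_i=\sigma_ib$ with $b\neq0$. Then $0=b_0+\dots+b_{p-1}=-kb$, a contradiction. For the last assertion take $\tilde w_i(z)=-w_i(-z)$.
\end{proof}

We next recall the Schr\"odinger operators of a chain. Choose constants $\lambda_i$, $i\in\Z$, with $a_i=\lambda_i-\lambda_{i+1}$. By \eqref{eq:sums} we have $\lambda_{i+p}=\lambda_i+2k$. Equation \eqref{eq:chain} says that the two definitions
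\begin{equation}\label{eq:riccati}
U_i=w_i'+w_i^2+\lambda_i,\qquad U_{i+1}=-w_i'+w_i^2+\lambda_i
\end{equation}
are consistent. In terms of $D=\mathrm{d}/\mathrm{d}z$ and $L_i=-D^2+U_i$ they read
\begin{equation}\label{eq:factor}
L_i-\lambda_i=-(D+w_i)(D-w_i),\qquad L_{i+1}-\lambda_i=-(D-w_i)(D+w_i).
\end{equation}
These factorizations have two immediate consequences.
\begin{enumerate}
\item[(D1)] The function $\psi_i=\exp\int w_i$ satisfies $L_i\psi_i=\lambda_i\psi_i$ and $L_{i+1}\psi_i^{-1}=\lambda_i\psi_i^{-1}$.
\item[(D2)] If $\lambda\neq\lambda_i$, then $D-w_i$ maps the local solutions of $L_i\psi=\lambda\psi$ bijectively onto those of $L_{i+1}\psi=\lambda\psi$, with inverse $(D+w_i)/(\lambda_i-\lambda)$. Both maps commute with analytic continuation, since $w_i$ is rational.
\end{enumerate}

\section{Maya cycles and rational extensions of the harmonic oscillator}\label{sec:Maya}

This section gives the construction of \cite{CGGM}, using ordinary Wronskians only. The period $p$ may have either parity.

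\begin{definition}
A \emph{Maya diagram} is a set $M\subset\Z$ such that $m\in M$ for all $m\ll0$ and $m\notin M$ for all $m\gg0$. The \emph{flip} $\phi_m$ at the site $m$ adds $m$ to $M$ if it is absent and removes it if it is present. The \emph{sign} of the flip is $-1$ in the first case and $+1$ in the second.
\end{definition}

\begin{definition}
A \emph{Maya $(p,k)$-cycle} is a sequence of Maya diagrams $M_i$, $i\in\Z$, such that
\[
M_{i+1}=\phi_{\mu_i}(M_i),\qquad M_{i+p}=M_i+k
\]
for some integers $\mu_i$. Its \emph{flip sequence} is $\bmu=(\mu_0,\dots,\mu_{p-1})$, in which repetitions are allowed. A Maya diagram $M$ is \emph{$(p,k)$-cyclic} if flips at $p$ distinct sites carry it to $M+k$.
\end{definition}

In a cycle we have $\mu_{i+p}=\mu_i+k$, and the signs of the flips are $p$-periodic. To give a cycle is the same as to give $M_0$ and a sequence of $p$ flips carrying it to $M_0+k$.

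Let $H_m$ be the Hermite polynomials. If $M$ contains all negative integers and its other elements are $m_1<\dots<m_s$, put
\[
H_M=\Wr(H_{m_1},\dots,H_{m_s}),\qquad s_M=s,
\]
the empty Wronskian being $1$. The polynomial $H_M$ is non-zero because its entries are linearly independent. Since $H_0=1$ and $H_{m+1}'=2(m+1)H_m$, the polynomial $H_{M+1}=\Wr(1,H_{m_1+1},\dots,H_{m_s+1})$ is a non-zero constant multiple of $H_M$, and $s_{M+1}=s_M+1$. These two rules extend $s_M$, and $H_M$ up to a constant factor, to all Maya diagrams. The potentials
\begin{equation}\label{eq:UM}
U_M=z^2+2s_M-2(\log H_M)''
\end{equation}
then satisfy $U_{M+1}=U_M+2$. The next statement is Crum's formula \cite{Cr} for the harmonic oscillator.

\begin{prop}\label{prop:crum}
Let $N=\phi_m(M)$, let $\sigma$ be the sign of this flip, and put $w=\sigma z+\big(\log (H_{N}/H_M)\big)'$. Then
\begin{equation}\label{eq:crum}
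U_M=w'+w^2+2m+1,\qquad U_{N}=-w'+w^2+2m+1.
\end{equation}
\end{prop}

\begin{proof}
Exchanging $M$ and $N$ replaces $w$ by $-w$, and a translation adds the same constant to both sides of each identity. We may thus assume that $m\notin M$ and that $M$ contains all negative integers. By \eqref{eq:UM} we have $U_M-U_{N}=2w'$, so the two identities are equivalent. The first says that
\[
\psi_{M,m}=e^{-z^2/2}\,H_{M\cup\{m\}}/H_M
\]
is an eigenfunction of $-D^2+U_M$ with eigenvalue $2m+1$. We prove this for all $m\notin M$ by induction on $s_M$. For $s_M=0$ it is Hermite's equation. Assume it for $M$, and let $l\notin N=M\cup\{m\}$. Jacobi's identity $\Wr(H_{M\cup\{m\}},H_{M\cup\{l\}})=\pm H_MH_{M\cup\{m,l\}}$ gives
\[
(D-w)\psi_{M,l}=\psi_{M,m}\,(\psi_{M,l}/\psi_{M,m})'=\pm\psi_{N,l}.
\]
By \eqref{eq:crum} and the resulting factorizations \eqref{eq:factor}, $D-w$ intertwines $-D^2+U_M$ with $-D^2+U_{N}$. Hence the claim holds for $N$.
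\end{proof}

\begin{prop}\label{prop:exist}
Given a Maya $(p,k)$-cycle whose flips have signs $\sigma_i$, the formulas
\begin{equation}\label{eq:Mtow}
w_i=\sigma_iz+\left(\log\frac{H_{M_{i+1}}}{H_{M_i}}\right)',\qquad a_i=2(\mu_i-\mu_{i+1})
\end{equation}
define a $(p,k)$-chain with signs $\sigma_i$.
\end{prop}

\begin{proof}
Both sequences are $p$-periodic because $H_{M+k}$ is proportional to $H_M$. Proposition~\ref{prop:crum} gives two expressions for $U_{M_{i+1}}$, and their equality is \eqref{eq:chain}. In $w_0+\dots+w_{p-1}$ the logarithmic terms cancel, and $\sigma_0+\dots+\sigma_{p-1}=s_{M_0}-s_{M_p}=-k$.
\end{proof}

\section{Classification of cyclic Maya diagrams}\label{sec:cycles}

The period $p$ is still arbitrary. We first recall the terminology of \cite{CGGM}.

\begin{definition}
The \emph{block coordinates} of a Maya diagram $M$ are the integers $\beta$ such that exactly one of $\beta-1$ and $\beta$ lies in $M$. Their number is odd, say $2g+1$, and $g$ is the \emph{genus} of $M$. Thus, if they are $\beta_0<\dots<\beta_{2g}$, then $M$ is the set of integers in $(-\infty,\beta_0)\cup[\beta_1,\beta_2)\cup\dots\cup[\beta_{2g-1},\beta_{2g})$. The \emph{$k$-modular decomposition} of $M$ consists of the Maya diagrams
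\[
M^{(j)}=\{\beta\in\Z: k\beta+j\in M\},\qquad j=0,\dots,k-1,
\]
and $M$ is called their \emph{interlacing}.
\end{definition}

\begin{definition}
The \emph{$k$-signature} of $\bmu\in\Z^p$ is $(p_0,\dots,p_{k-1})$, where $p_j$ is the number of entries of $\bmu$ congruent to $j$ modulo $k$. We call $\bmu$ \emph{$k$-odd} if every $p_j$ is odd.
\end{definition}

Part (i) below is \cite[Theorem 4.8]{CGGM}, and part (ii) is its converse, with repeated flips allowed. They come from solving one congruence for either of its two unknowns.

\begin{thm}\label{thm:cycles}
\begin{enumerate}[\upshape(i)]
\item Let $M$ be a Maya diagram and let $g_j$ be the genus of $M^{(j)}$. Then $M$ is $(p,k)$-cyclic if and only if
\[
p=(2g_0+1)+\dots+(2g_{k-1}+1).
\]
The sites to be flipped are the numbers $k\beta+j$, where $\beta$ is a block coordinate of $M^{(j)}$.
\item A tuple $\bmu\in\Z^p$ is the flip sequence of a Maya $(p,k)$-cycle if and only if it is $k$-odd. The cycle is unique, and
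\begin{equation}\label{eq:M0}
M_0=\{m\in\Z:\text{an odd number of entries of $\bmu$ lie in } \{m+k,m+2k,\dots\}\}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Let $\chi$ be the indicator function of a set $M\subset\Z$, and let $\nu(m)$ be the number of entries of $\bmu$ equal to $m$. The flips in $\bmu$ carry $M$ to $M+k$ if and only if
\begin{equation}\label{eq:mod2}
\chi(m-k)-\chi(m)\equiv\nu(m)\pmod 2,\qquad m\in\Z.
\end{equation}
For a given Maya diagram $M$, this says that $\nu(k\beta+j)$ is odd exactly when $\beta$ is a block coordinate of $M^{(j)}$, which proves (i). For given $\bmu$, the only indicator function that satisfies \eqref{eq:mod2} and vanishes for $m\gg0$ is $\chi(m)\equiv\nu(m+k)+\nu(m+2k)+\cdots$. For $m\ll0$ in the class of $j$ this sum equals $p_j$, so $\chi$ defines a Maya diagram exactly when every $p_j$ is odd. This proves (ii).
\end{proof}

\begin{cor}\label{cor:k}
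Maya $(p,k)$-cycles exist if and only if $k\leq p$ and $k\equiv p\pmod 2$. The same is true of $(p,k)$-cyclic Maya diagrams.
\end{cor}

\begin{proof}
This is the condition for $p$ to be a sum of $k$ odd positive integers.
\end{proof}

\begin{remark}
The list of shifts $p,p-2,\dots$ thus ends at $1$ or $2$. The last term $\lfloor p/2\rfloor$ printed in \cite[Corollary 4.9]{CGGM} should be read in this way, as the examples with $(p,k)=(5,1)$ in that paper confirm.
\end{remark}

\section{Rational solutions of $A_{2n}$-\p}\label{sec:A2n}

We now fix a $(p,k)$-chain with $p$ odd and show that it comes from a Maya cycle. The first step is a result of Veselov \cite[Section 2]{Ve}, which we prove by means of power sums.

\begin{prop}\label{prop:poles}
The poles of the $w_i$ in $\C$ are simple and have integer residues. At every point $\xi\in\C$, at least one of the $w_i$ is regular.
\end{prop}

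\begin{proof}
Suppose that the highest order of a pole at $\xi$ is $d\geq2$, and let $b_i$ be the coefficient of $(z-\xi)^{-d}$ in $w_i$. Since $2d>d+1$, equation \eqref{eq:chain} gives $b_{i+1}^2=b_i^2$, while \eqref{eq:growth} gives $b_0+\dots+b_{p-1}=0$. This is impossible for odd $p$.

So the poles are simple. Let $\rho_i$ be the residue of $w_i$ at $\xi$. The coefficient of $(z-\xi)^{-2}$ in \eqref{eq:chain} gives
\begin{equation}\label{eq:rho}
\left(\rho_{i+1}-\tfrac12\right)^2=\left(\rho_i+\tfrac12\right)^2.
\end{equation}
Raising this to the power $l\geq1$ and summing over a period, we get $\sum_i Q_l(\rho_i)=0$, where $Q_l(x)=(x+\frac12)^{2l}-(x-\frac12)^{2l}$. As $Q_l$ is an odd polynomial of degree exactly $2l-1$, all odd power sums of $\rho_0,\dots,\rho_{p-1}$ vanish. The multisets $\{\rho_i\}$ and $\{-\rho_i\}$ therefore have the same power sums, and so they coincide. The non-zero residues thus come in pairs, and since $p$ is odd, some $\rho_j$ is zero. By \eqref{eq:rho} we have $\rho_{i+1}\in\{\rho_i+1,-\rho_i\}$, so all the $\rho_i$ are integers.
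\end{proof}

We say that a function has \emph{type} $\sigma=\pm1$ if it is $e^{\sigma z^2/2}$ times a non-zero rational function. By Proposition~\ref{prop:unique}, the function $w_i-\sigma_iz$ is odd. Being bounded at infinity, it vanishes there. By Proposition~\ref{prop:poles}, it is then the logarithmic derivative of a rational function, of degree $r_i$ say. Hence $\psi_i=\exp\int w_i$ has type $\sigma_i$, and $w_i=\sigma_iz+r_i/z+O(z^{-3})$. The constant term of \eqref{eq:chain} at infinity now gives
\begin{equation}\label{eq:even}
a_i=\sigma_i+\sigma_{i+1}+2\sigma_{i+1}r_{i+1}-2\sigma_ir_i\in2\Z.
\end{equation}

\begin{prop}\label{prop:types}
No equation $L_i\psi=\lambda\psi$ has both a solution $\psi_+$ of type $+1$ and a solution $\psi_-$ of type $-1$.
\end{prop}

\begin{proof}
Suppose that both exist. We integrate the rational function $\psi_-\psi_+$ in two ways over a large circle $\Gamma$ enclosing the poles of all the $w_j$. The Wronskian
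\[
C=\psi_-\psi_+\left(\frac{\psi_+'}{\psi_+}-\frac{\psi_-'}{\psi_-}\right)=\psi_-\psi_+\,\big(2z+O(z^{-1})\big)
\]
is a non-zero constant. Hence $\psi_-\psi_+=C/(2z)+O(z^{-3})$, and
\begin{equation}\label{eq:nonzero}
\oint_\Gamma\psi_-\psi_+\,\mathrm{d}z=\pi\mathrm{i}\,C\neq0.
\end{equation}

Now let $\kappa\in\C$ be different from $\lambda$ and from all the $\lambda_j$. At any point $\xi$, some $w_j$ is regular by Proposition~\ref{prop:poles}, and so is $U_j$ by \eqref{eq:riccati}. The solutions of $L_jy=\kappa y$ are then single-valued around $\xi$, and by (D2) so are those of $L_iy=\kappa y$. As $\xi$ is arbitrary, the latter are single-valued on the complement of the poles. Let $y_\kappa$ be the one with the same value and derivative as $\psi_+$ at a fixed point of $\Gamma$. Then
\[
(\kappa-\lambda)\,\psi_-y_\kappa=(\psi_-'y_\kappa-\psi_-y_\kappa')'
\]
is the derivative of a single-valued function, so $\oint_\Gamma\psi_-y_\kappa\,\mathrm{d}z=0$. Only countably many values of $\kappa$ were excluded, so we may let $\kappa\to\lambda$. By continuous dependence on parameters, $y_\kappa\to\psi_+$ uniformly on $\Gamma$. This contradicts \eqref{eq:nonzero}.
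\end{proof}

\begin{prop}\label{prop:complete}
For odd $p$, every $(p,k)$-chain arises from a Maya $(p,k)$-cycle by \eqref{eq:Mtow}.
\end{prop}

\begin{proof}
By \eqref{eq:even} we may take $\lambda_i=2\mu_i+1$ with $\mu_i\in\Z$. Then $a_i=2(\mu_i-\mu_{i+1})$ and $\mu_{i+p}=\mu_i+k$. For $m\in\Z$ put
\[
I_m=\{i\in\Z:\mu_i=m\},\qquad \varepsilon_m=\sum_{i\in I_m}\sigma_i.
\]
Reduction modulo $p$ preserves the signs and is a bijection
\begin{equation}\label{eq:bij}
I_m\longrightarrow\{0\leq i<p:\ \mu_i\equiv m \bmod k\}.
\end{equation}

\emph{The signs alternate along $I_m$.} Let $i<j$ be consecutive elements of $I_m$. None of $\lambda_{i+1},\dots,\lambda_{j-1}$ equals $\lambda_i=\lambda_j$. So by (D1) and (D2) the function
\[
(D-w_{j-1})\cdots(D-w_{i+1})\,\psi_i^{-1},
\]
where the product is empty if $j=i+1$, is a non-zero solution of $L_j\psi=\lambda_j\psi$. It has type $-\sigma_i$. The solution $\psi_j$ of the same equation has type $\sigma_j$, so $\sigma_j=-\sigma_i$ by Proposition~\ref{prop:types}.

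\emph{They begin and end with $-1$.} Alternation gives $\varepsilon_m\geq-1$ for all $m$. On the other hand, \eqref{eq:bij} and \eqref{eq:sums} give
\[
\varepsilon_m+\varepsilon_{m+1}+\dots+\varepsilon_{m+k-1}=\sigma_0+\dots+\sigma_{p-1}=-k.
\]
Hence $\varepsilon_m=-1$ for all $m$. In other words, $I_m$ has an odd number of elements, and the signs along it are $-,+,-,\dots,+,-$.

\emph{They are the signs of a Maya cycle.} By \eqref{eq:bij}, the tuple $(\mu_0,\dots,\mu_{p-1})$ is $k$-odd. By Theorem~\ref{thm:cycles} it is the flip sequence of a cycle $(M_i)$, whose $i$-th flip is at $\mu_i$ for all $i\in\Z$. Since $M_{i-p}=M_i-k$, a given site $m$ is absent from $M_i$ for $i\ll0$. The flips at $m$ therefore add and remove it in turn, and their signs are also $-,+,-,\dots,+,-$. Thus the chain that Proposition~\ref{prop:exist} attaches to this cycle has the same constants and signs as the given one. By Proposition~\ref{prop:unique}, the two chains are equal.
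\end{proof}

This yields the classification conjectured in \cite{CGGM} and first proved in \cite{GGM}.

\begin{thm}\label{thm:main}
Let $p=2n+1$. The rational solutions of the $A_{2n}$-\p\ system \eqref{eq:NY}--\eqref{eq:norm} are in bijection with the Maya $(p,k)$-cycles, $k=1,3,\dots,p$, taken up to a common translation of their diagrams. Equivalently, they are in bijection with the pairs $(k,\bmu)$, where $\bmu\in\Z^p$ is $k$-odd and has least entry $0$. The solution attached to a cycle with signs $\sigma_i$ is
\begin{equation}\label{eq:solution}
f_i(z)=-\frac{\sigma_i+\sigma_{i+1}}{2k}\,z+\frac{\mathrm{d}}{\mathrm{d}z}\log\frac{H_{M_{i+2}}(cz)}{H_{M_i}(cz)},\qquad
\alpha_i=\frac{\mu_{i+1}-\mu_i}{k},\qquad c^2=-\frac1{2k}.
\end{equation}
\end{thm}

\begin{proof}
By Propositions~\ref{prop:exist} and~\ref{prop:complete}, formula \eqref{eq:Mtow} maps the $(p,k)$-cycles onto the $(p,k)$-chains. A translation does not change the chain. Conversely, the $a_i$ determine $\bmu$ up to translation, and $\bmu$ determines the cycle by Theorem~\ref{thm:cycles}. The same theorem and Corollary~\ref{cor:k} give the possible $\bmu$ and $k$. It remains to apply Proposition~\ref{prop:wtof}, which turns \eqref{eq:Mtow} into \eqref{eq:solution}.
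\end{proof}

In terms of the parameters alone, the theorem takes the following form.

\begin{cor}\label{cor:alpha}
Let $\alpha_0+\dots+\alpha_{2n}=1$, and put $x_i=\alpha_0+\dots+\alpha_{i-1}$ for $0\leq i\leq 2n$. The system has a rational solution with these parameters if and only if, for some $k$, the $x_i$ lie in $\frac1k\Z$ and represent each class of $\frac1k\Z/\Z$ an odd number of times. The rational solution is then unique.
\end{cor}

\begin{proof}
The formula for $\alpha_i$ in \eqref{eq:solution} is equivalent to $\mu_i=\mu_0+kx_i$, which gives the criterion. The number of classes modulo $\Z$ represented by the $x_i$ is $k$. So the parameters determine $k$, and they determine $\bmu$ up to translation.
\end{proof}

\section{Rational solutions of $A_4$-\p}\label{sec:A4}

To specify $\bmu$ we may first give its entries as a multiset and then order them. Write the entries congruent to $j$ modulo $k$ as $k\beta+j$, and list these $\beta$ in non-decreasing order. The lists for $j=0,\dots,k-1$, separated by bars, are the \emph{$k$-block coordinates} of \cite{CGGM}. For $p=5$ we recover the table of \cite[Theorem 5.1]{CGGM}.

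\begin{thm}\label{thm:A4}
Every rational solution of the $A_4$-\p\ system is given by \eqref{eq:solution} for exactly one choice of a row of the table below, of non-negative integers $n_1,n_2,n_3,n_4$, and of an ordering $\bmu$ of the multiset of five sites with the indicated $k$-block coordinates. Every such choice gives a rational solution.
\[
\begin{array}{c@{\qquad}l@{\qquad}l}
k&\text{signature}&\text{$k$-block coordinates}\\[2pt]
1&(5)&(0,\,n_1,\,n_1+n_2,\,n_1+n_2+n_3,\,n_1+n_2+n_3+n_4)\\
3&(3,1,1)&(0,\,n_1,\,n_1+n_2\mid n_3\mid n_4)\\
3&(1,3,1)&(0\mid n_1,\,n_1+n_2,\,n_1+n_2+n_3\mid n_4)\\
3&(1,1,3)&(0\mid n_1\mid n_2,\,n_2+n_3,\,n_2+n_3+n_4)\\
5&(1,1,1,1,1)&(0\mid n_1\mid n_2\mid n_3\mid n_4)
\end{array}
\]
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:main}. The five signatures are the ways of writing $5$ as an ordered sum of odd positive integers. The least entry of $\bmu$ is $0$ exactly when all its $k$-block coordinates are non-negative and the first is $0$. Each row parametrizes such coordinates bijectively.
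\end{proof}

\begin{remark}
The labelling in \cite[Theorem 5.1]{CGGM} needs two corrections, both made above. First, when sites are repeated, permutations that produce the same $\bmu$ must be identified. Second, the site $0$ is required there to be flipped last. This forces $\alpha_4=(\mu_0+k)/k\geq1$. It therefore excludes the solution $f_i=z/5$, $\alpha_i=1/5$, even up to cyclic or reversal symmetry. That solution has $k=5$ and $\bmu=(0,1,2,3,4)$. We have accordingly allowed all orderings.
\end{remark}

\begin{example}
Take the signature $(3,1,1)$ and $(n_1,n_2,n_3,n_4)=(1,1,0,0)$. The $3$-block coordinates are $(0,1,2\mid0\mid0)$, so the sites are $0,3,6,1,2$. We order them as $\bmu=(0,1,2,3,6)$. By \eqref{eq:M0}, the non-negative parts of $M_0,\dots,M_5$ are
\[
\{3\},\quad\{0,3\},\quad\{0,1,3\},\quad\{0,1,2,3\},\quad\{0,1,2\},\quad\{0,1,2,6\},
\]
and the signs are $(-,-,-,+,-)$. Up to constant factors, $H_{M_0},\dots,H_{M_4}$ are $H_3,H_2,H_1,1,1$. With $c^2=-\frac16$, formula \eqref{eq:solution} gives
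\begin{gather*}
f_0=\frac z3-\frac{2z}{z^2+9},\qquad f_1=\frac z3-\frac{2z}{z^2+3},\qquad f_2=-\frac1z,\\
f_3=\frac1z+\frac{2z}{z^2+9},\qquad f_4=\frac z3+\frac{2z}{z^2+3},
\end{gather*}
with $(\alpha_0,\dots,\alpha_4)=(\frac13,\frac13,\frac13,1,-1)$. The sequence $\mu_0,\mu_1,\dots$ is $0,1,2,3,6,3,4,5,\dots$, and $\mu_{-1}=3$. Thus $I_3=\{-1,3,5\}$, and the signs along it are $-,+,-$, as in the proof of Proposition~\ref{prop:complete}.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ad}
V.~E. Adler, \emph{Nonlinear chains and Painlev\'e equations}, Phys. D \textbf{73} (1994), 335--351.

\bibitem{CGGM}
P.~A. Clarkson, D.~G\'omez-Ullate, Y.~Grandati, and R.~Milson, \emph{Cyclic Maya diagrams and rational solutions of higher order Painlev\'e systems}, Stud. Appl. Math. \textbf{144} (2020), 357--385; arXiv:1811.09274.

\bibitem{Cr}
M.~M. Crum, \emph{Associated Sturm--Liouville systems}, Quart. J. Math. Oxford (2) \textbf{6} (1955), 121--127.

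\bibitem{DG}
J.~J. Duistermaat and F.~A. Gr\"unbaum, \emph{Differential equations in the spectral parameter}, Comm. Math. Phys. \textbf{103} (1986), 177--240.

\bibitem{FC}
G.~Filipuk and P.~A. Clarkson, \emph{The symmetric fourth Painlev\'e hierarchy and associated special polynomials}, Stud. Appl. Math. \textbf{121} (2008), 157--188.

\bibitem{GGLM}
D.~G\'omez-Ullate, Y.~Grandati, S.~Lombardo, and R.~Milson, \emph{Rational solutions of dressing chains and higher order Painlev\'e equations}, arXiv:1811.10186 (2018).

\bibitem{GGM}
D.~G\'omez-Ullate, Y.~Grandati, and R.~Milson, \emph{Complete classification of rational solutions of $A_{2n}$-Painlev\'e systems}, Adv. Math. \textbf{385} (2021), 107770; arXiv:2010.00076.

\bibitem{HHV}
W.~A. Haese-Hill, M.~A. Halln\"as, and A.~P. Veselov, \emph{Complex exceptional orthogonal polynomials and quasi-invariance}, Lett. Math. Phys. \textbf{106} (2016), 583--606; arXiv:1509.07008.

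\bibitem{KM}
A.~B.~J. Kuijlaars and R.~Milson, \emph{Zeros of exceptional Hermite polynomials}, J. Approx. Theory \textbf{200} (2015), 28--39; arXiv:1412.6364.

\bibitem{Ma}
K.~Matsuda, \emph{Rational solutions of the Noumi and Yamada system of type $A_4^{(1)}$}, J. Math. Phys. \textbf{53} (2012), 023504; arXiv:0708.0074.

\bibitem{Mu}
Y.~Murata, \emph{Rational solutions of the second and the fourth Painlev\'e equations}, Funkcial. Ekvac. \textbf{28} (1985), 1--32.

\bibitem{NY98}
M.~Noumi and Y.~Yamada, \emph{Higher order Painlev\'e equations of type $A_l^{(1)}$}, Funkcial. Ekvac. \textbf{41} (1998), 483--503.

\bibitem{NY99}
M.~Noumi and Y.~Yamada, \emph{Symmetries in the fourth Painlev\'e equation and Okamoto polynomials}, Nagoya Math. J. \textbf{153} (1999), 53--86.

\bibitem{Ob}
A.~A. Oblomkov, \emph{Monodromy-free Schr\"odinger operators with quadratically increasing potentials}, Theoret. and Math. Phys. \textbf{121} (1999), 1574--1584.

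\bibitem{Ok}
K.~Okamoto, \emph{Studies on the Painlev\'e equations. III. Second and fourth Painlev\'e equations, $P_{\rm II}$ and $P_{\rm IV}$}, Math. Ann. \textbf{275} (1986), 221--255.

\bibitem{Ts}
T.~Tsuda, \emph{Universal characters, integrable chains and the Painlev\'e equations}, Adv. Math. \textbf{197} (2005), 587--606.

\bibitem{Ve}
A.~P. Veselov, \emph{On Stieltjes relations, Painlev\'e-IV hierarchy and complex monodromy}, J. Phys. A \textbf{34} (2001), 3511--3519; arXiv:math-ph/0012040.

\bibitem{VS}
A.~P. Veselov and A.~B. Shabat, \emph{Dressing chains and the spectral theory of the Schr\"odinger operator}, Funct. Anal. Appl. \textbf{27} (1993), 81--96.

\end{thebibliography}

\end{document}
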